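\documentclass[11pt,a4paper,fleqn]{amsart}
\usepackage{a4wide,amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\Large{\bf The exact rate in the stable CLT,\\ in Wasserstein and Kolmogorov distances}}\\~\\
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small \noindent {\bf Abstract:}
We determine the size of the error in the one-dimensional stable central limit theorem of index $\alpha\in(1,2)$, for every law in the domain of attraction, normal or not. The error is asymptotic to $n$ times the error caused by a single summand, up to an arithmetic term of order at most $n^{-1/\alpha+o(1)}$. That term is explicit for lattice laws and exponentially small under Cram\'er's condition. The result holds in the Wasserstein distance, in the Kolmogorov distance and in the $L^q$ distances between them, with no assumption on the remainder in the tails. We deduce matching upper and lower bounds, exact constants, and a necessary and sufficient condition for a given power rate. We end with an example in which oscillating tails produce a faster rate than their size suggests.}

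\bigskip

\section{Motivation and main results}

A normalized sum of independent copies of a heavy-tailed random variable is approximately stable, and one would like to know how large the error is. In the gaussian case, the leading term approach of Hall \cite{Hall82} gives the order of the error for every law with finite variance, up to terms of order $n^{-1/2}$. In the stable case, the known answers depend on assumptions about the remainder in the tails.

For the Wasserstein distance $d_W$, the closest work is that of Chen, Nourdin and Xu \cite{CNX}, who extended the Stein's method of Xu \cite{Xu} to asymmetric laws. Suppose that the tails are those of a Pareto law, up to a relative error $O(|x|^{-\gamma})$. Their Theorem 1.4 gives the rate $n^{1-2/\alpha}$ if $\gamma>2-\alpha$, and the rate $n^{-(\alpha-1)\gamma/(\alpha(1-\gamma))}$ if $0<\gamma<2-\alpha$. Their Theorem 1.6 improves the latter to $n^{-\gamma/\alpha}$ under a monotonicity assumption. They also treat one example outside the domain of normal attraction. Other upper bounds are available for asymmetric laws \cite{JLL}, for smooth test functions \cite{CX}, in higher dimensions \cite{CNXY,Arras}, in total variation \cite{LXY}, and in Wasserstein distances of order larger than $\alpha$ \cite{JS,CCWX}. Their optimality has been tested on particular laws, mostly of Pareto type.

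The literature on the Kolmogorov distance $d_{\rm Kol}$ is older. Hall \cite{Hall81} proved two-sided bounds, and criteria for certain power rates, in the domain of normal attraction. De Haan and Peng \cite{dHP} found exact rates for non-lattice laws under second-order regular variation. Expansions and criteria based on pseudomoments are collected in \cite{CW}.

Our aim is to find an asymptotic equivalent of both distances, assuming only that the limit theorem holds. We first fix the notation.

\begin{defi}
Let $\alpha\in(1,2)$ and $\beta\in[-1,1]$, and set
\[
\psi(t)=|t|^\alpha\big(1-i\beta\sign(t)\tan\tfrac{\pi\alpha}{2}\big),\qquad
c_\alpha=\big(2\Gamma(1-\alpha)\cos\tfrac{\pi\alpha}{2}\big)^{-1}.
\]
We write $Z\sim S_\alpha(1,\beta)$ if $\E[e^{itZ}]=e^{-\psi(t)}$. The distribution function of $Z$ is denoted by $G$, its density by $p$, and the density of $s^{1/\alpha}Z$ by $p_s$.
\end{defi}

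The density $p$ is smooth and positive, its derivatives are bounded and integrable, and $\PP(\pm Z>x)=(1\pm\beta)c_\alpha x^{-\alpha}+O(x^{-2\alpha})$ as $x\to\infty$; see \cite[Chapter 2]{Zol}.

\begin{defi}
A random variable $X_1$ is in the \emph{domain of attraction} of $Z$ if there is a slowly varying function $L>0$ such that
\begin{equation}\label{da}
x^\alpha\,\PP(\pm X_1>x)/L(x)\to(1\pm\beta)c_\alpha\quad\mbox{as $x\to\infty$.}
\end{equation}
A \emph{norming sequence} is a sequence $b_n\to\infty$ such that $nL(b_n)b_n^{-\alpha}\to1$.
\end{defi}

Let $X_1,X_2,\ldots$ be independent and identically distributed, and independent of $Z$. Put $X=X_1-\E[X_1]$, $\varphi(u)=\E[e^{iuX}]$ and
\[
S_n=\frac{X_1+\ldots+X_n-n\E[X_1]}{b_n},\qquad F_n(x)=\PP(S_n\leq x).
\]
The conditions above are necessary and sufficient for $S_n$ to converge in law to $Z$ (see \cite[Section 2.6]{IL}), and they imply $b_n=n^{1/\alpha+o(1)}$. For $q\in[1,\infty]$ we study
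\[
d_{n,q}=\|F_n-G\|_q .
\]
Thus $d_{n,1}=d_W(\mathcal L(S_n),\mathcal L(Z))$ and $d_{n,\infty}=d_{\rm Kol}(\mathcal L(S_n),\mathcal L(Z))$.

Write $Z$ as a sum of $n$ independent copies of $n^{-1/\alpha}Z$, and replace only one of them by $X/b_n$. Multiplying the resulting error by $n$ gives
\[
D_n(x)=n\Big[\PP\Big(\frac{X}{b_n}+\big(1-\tfrac1n\big)^{1/\alpha}Z\leq x\Big)-G(x)\Big],\qquad \Delta_{n,q}=\|D_n\|_q .
\]
This is the first term of the classical expansion of Bergstr\"om \cite{Berg}. It involves no convolution power of the law of $X$. Indeed,
\begin{equation}\label{Hn}
D_n=H_n*p_{1-1/n},\qquad H_n(y)=n\big[\PP(X\leq b_ny)-G(n^{1/\alpha}y)\big].
\end{equation}
For lattice laws we also need the sawtooth term of Esseen \cite{Ess}. If $X_1$ is lattice with maximal span $h$, let $h_n=h/b_n$, let $x_n$ be an atom of $S_n$, and set
\[
J_n(x)=h_n\Big(\frac12-\Big\{\frac{x-x_n}{h_n}\Big\}\Big)p(x),
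\]
where $\{\cdot\}$ is the fractional part. If $X_1$ is non-lattice, set $J_n=0$. Our first main result is the following.

\begin{theorem}\label{thm1}
Let $X_1$ be in the domain of attraction of $Z$, let $(b_n)$ be any norming sequence, and let $q\in[1,\infty]$. Then, as $n\to\infty$,
\begin{equation}\label{main}
\|F_n-G-D_n-J_n\|_q=o(\Delta_{n,q})+o(1/b_n).
\end{equation}
In particular,
\begin{equation}\label{main2}
d_{n,q}=(1+o(1))\,\Delta_{n,q}+O(1/b_n).
\end{equation}
Moreover:
\begin{enumerate}
\item[i)] If $X_1$ is lattice, then $d_{n,q}\sim\|D_n+J_n\|_q\asymp\Delta_{n,q}+1/b_n$.
\item[ii)] If Cram\'er's condition $\limsup_{u\to\infty}|\varphi(u)|<1$ holds, then $o(1/b_n)$ in (\ref{main}) may be replaced by $O(e^{-cn})$ for some $c>0$. If in addition $\varphi$ does not coincide near $0$ with any of the functions $e^{-\lambda\psi}$, $\lambda>0$, then this term may be deleted, and
\[
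d_{n,q}\sim\Delta_{n,q}.
\]
\end{enumerate}
\end{theorem}

The point of (\ref{main}) is that the remainder is compared with $\Delta_{n,q}$ itself. Because of cancellations in (\ref{Hn}), this quantity can be much smaller than any bound on $|H_n|$ suggests, and it need not vary regularly with $n$. To our knowledge, no such equivalence was known for general laws, for either $d_W$ or $d_{\rm Kol}$. The proof is by Fourier analysis. It rests on the observation that the difference of the characteristic exponents varies slowly at the scale on which $e^{-\psi}$ decays (Lemma \ref{slow}).

The theorem is asymptotic, and we claim no uniformity in the law of $X_1$. It leaves the order of $d_{n,q}$ undetermined in one situation: $X_1$ is non-lattice, Cram\'er's condition fails, and $b_n\Delta_{n,q}\to0$ along a subsequence. Along that subsequence it gives only $d_{n,q}=o(1/b_n)$.

To compute constants, set
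\[
\|f\|_*=\int_\R|f(y)|\,(|y|\wedge1)\,dy,\qquad (\T f)(x)=\int_\R f(y)\big(p(x-y)-p(x)\big)dy .
\]

\begin{cor}\label{cor}
In the setting of Theorem \ref{thm1}, suppose that $\|H_n/r_n-f\|_*\to0$, where $0<\|f\|_*<\infty$ and $r_nb_n\to\infty$. Then $0<\|\T f\|_q<\infty$ and $d_{n,q}\sim\|\T f\|_q\,r_n$.
\end{cor}

We now turn to the domain of \emph{normal} attraction, which is the setting of \cite{CNX}. This means that for some $A>0$ and all $x>0$,
\begin{equation}\label{nda}
\PP(X_1>x)=\frac{(1+\beta)A+\epsilon(x)}{x^\alpha},\qquad \PP(X_1\leq-x)=\frac{(1-\beta)A+\epsilon(-x)}{x^\alpha},
\end{equation}
where $\epsilon$ vanishes at $\pm\infty$. (The factors $1\pm\beta$ of \cite{CNX} are absorbed in $\epsilon$.) Under (\ref{nda}) we always take $\sigma=(A/c_\alpha)^{1/\alpha}$ and $b_n=\sigma n^{1/\alpha}$. We set $K(x)=\PP(X\leq\sigma x)-G(x)$ and
\[
R_n=n^{1-\frac2\alpha}\Big(1+\int_{1\leq|x|\leq n^{1/\alpha}}\frac{|\epsilon(x)|}{|x|^{\alpha-1}}dx\Big)+n^{1-\frac1\alpha}\int_{|x|>n^{1/\alpha}}\frac{|\epsilon(x)|}{|x|^{\alpha}}dx .
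\]

\begin{theorem}\label{thm2}
Assume (\ref{nda}), and let $I=\int_{|x|\geq1}|\epsilon(x)|\,|x|^{1-\alpha}dx$.
\begin{enumerate}
\item[i)] We have $d_{n,q}=O(R_n)$ for every $q\in[1,\infty]$.
\item[ii)] If $I=\infty$ and $\epsilon$ has constant sign outside a compact set, then $d_{n,1}\asymp R_n$.
\item[iii)] If $I<\infty$, then $n^{\frac2\alpha-1}d_{n,q}\to\|p'\|_q\,\big|\int_\R xK(x)dx\big|$ for every $q\in[1,\infty]$.
\end{enumerate}
\end{theorem}

The last term of $R_n$ is at most $\frac{2}{\alpha-1}\sup_{|x|>n^{1/\alpha}}|\epsilon(x)|$. Hence i) gives the rate of \cite[Theorem 1.6]{CNX} without the monotonicity assumption, and improves \cite[Theorem 1.4]{CNX} for $\gamma<2-\alpha$. For $q=1$, this upper bound can also be obtained by Lindeberg's method, with explicit constants (Remark \ref{lind}).

When $\epsilon$ changes sign, $R_n$ may overestimate the error. Our last theorem identifies exactly the laws that achieve a given power rate, in the spirit of the criterion of Ibragimov \cite{Ibr} for the gaussian case. Let $U_r$ be the uniform density on $[-r/2,r/2]$, and let $U_r^{*k}$ be its $k$-th convolution power.

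\begin{theorem}\label{thm3}
Assume (\ref{nda}). Let $q\in[1,\infty]$ and $0<\theta\leq1/\alpha$. Put $s=\alpha(1+\theta)-1/q$ and fix an integer $k>s$. Then
\[
d_{n,q}=O(n^{-\theta})\quad\Longleftrightarrow\quad\|K*U_r^{*k}\|_q=O(r^{-s})\quad\mbox{as $r\to\infty$.}
\]
If $\theta<1/\alpha$, then also $d_{n,q}\asymp n^{-\theta}$ if and only if $\|K*U_r^{*k}\|_q\asymp r^{-s}$. Under Cram\'er's condition, both equivalences hold for every $\theta>0$.
\end{theorem}

In other words, the rate $n^{-\theta}$ holds if and only if $K$ belongs to the homogeneous Besov space $\dot B^{-s}_{q,\infty}$.

We illustrate these results on five examples. The laws in Examples 1, 3 and 4 come from \cite{CNX}, where upper bounds on $d_W$ are proved for them. For $q=\infty$, the conclusions of Examples 1--4 are of the type studied in \cite{dHP}. Under (\ref{nda}) we have $H_n(y)=nK(n^{1/\alpha}y)$ and, with $m=\E[X_1]$,
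\begin{equation}\label{Keps}
K(x)=-\sign(x)\,\frac{\epsilon(\sigma x+m)}{|\sigma x+m|^{\alpha}}+O(|x|^{-\alpha-1})\quad\mbox{as $|x|\to\infty$.}
\end{equation}
Below, $\pm$ stands for the sign of $x$ or $y$.

\medskip

{\it \underline{Example 1}: Pareto}. Let $\PP(X_1>x)=\frac{1+\beta}{2}x^{-\alpha}$ and $\PP(X_1\leq-x)=\frac{1-\beta}{2}x^{-\alpha}$ for $x\geq1$. Then $m=\frac{\alpha\beta}{\alpha-1}$ and
$\varphi(u)=1-\sigma^\alpha\psi(u)+\frac12(\frac{\alpha}{2-\alpha}+m^2)u^2+o(u^2)$.
Since $\varphi(u/\sigma)-e^{-\psi(u)}=u^2\int xK(x)dx+o(u^2)$, Theorem \ref{thm2} gives
\[
d_{n,q}\sim\frac{\|p'\|_q}{2\sigma^2}\Big(\frac{\alpha}{2-\alpha}+\frac{\alpha^2\beta^2}{(\alpha-1)^2}\Big)\,n^{1-\frac2\alpha}.
\]

\medskip

{\it \underline{Example 2}: A power remainder}. Suppose that $|x|^\gamma\epsilon(x)\to B_\pm$ as $x\to\pm\infty$, with $0<\gamma<2-\alpha$ and $(B_+,B_-)\neq(0,0)$. By (\ref{Keps}) and dominated convergence, Corollary \ref{cor} applies with $f(y)=\mp B_\pm|\sigma y|^{-\alpha-\gamma}$. It gives $d_{n,q}\sim\|\T f\|_q\,n^{-\gamma/\alpha}$.

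\medskip

{\it \underline{Example 3}: A logarithmic remainder}. Suppose that $\epsilon(x)=(1\pm\beta)B/\log|x|$ for large $|x|$, with $B\neq0$. Then $H_n\log n$ converges in $\|\cdot\|_*$ to $f(y)=\mp\alpha B(1\pm\beta)|\sigma y|^{-\alpha}$. (Use dominated convergence on $|y|\geq n^{-1/(2\alpha)}$, and $|H_n(y)|\leq C|y|^{-\alpha}$ elsewhere.) Taking Fourier transforms shows that $(\T f)(x)=-\frac BA\,xp(x)$. In particular,
\[
d_{n,1}\sim\frac{|B|\,\E|Z|}{A\log n}.
\]

\medskip

{\it \underline{Example 4}: Outside the domain of normal attraction}. Let $X_1$ have density $c\,|x|^{-\alpha-1}\log|x|$ on $|x|\geq e$, where $c=\frac{\alpha^2e^\alpha}{2(1+\alpha)}$. Take $b_n=\sigma g_n$, where $\sigma^\alpha=c/(\alpha c_\alpha)$, $g_n^\alpha=n\log g_n$ and $g_n\to\infty$. For $y\geq e/b_n$,
\[
n\,\PP(X>b_ny)=c_\alpha y^{-\alpha}\Big(1+\frac{\log(\sigma y)+1/\alpha}{\log g_n}\Big).
\]
Let $f(y)=\mp c_\alpha|y|^{-\alpha}(\log|\sigma y|+1/\alpha)$. Then $\|H_n-f/\log g_n\|_*=O(n^{1-2/\alpha+o(1)})$, and so $d_{n,q}\sim\alpha\|\T f\|_q/\log n$.

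\medskip

{\it \underline{Example 5}: An oscillating remainder}. Let $X_1$ be symmetric and satisfy, for large $x$,
\[
\PP(X_1>x)=x^{-\alpha}\big(A+Bx^{-\gamma}\sin(x^\gamma)\big),\qquad 0<\gamma<1-\tfrac\alpha2,\quad 0<\gamma|B|<\alpha A.
\]
Here $R_n\asymp n^{-\gamma/\alpha}$, but the true rate is faster:
\begin{equation}\label{osc}
d_{n,1}\asymp n^{-\gamma/(1-\gamma)}.
\end{equation}

\medskip

Section 2 contains the proof of Theorem \ref{thm1}. Corollary \ref{cor} and Theorems \ref{thm2} and \ref{thm3} are derived in Section 3, and (\ref{osc}) is proved in Section 4. Throughout, $n$ is large. The constants $c,C>0$ may depend on the law of $X_1$, on $(b_n)$ and on $q$, but not on $n$.

\section{Proof of Theorem \ref{thm1}}

We write $\widehat f(t)=\int e^{itx}f(x)dx$, and $\|g\|_{(q)}=\|f\|_q$ when $g=\widehat f$. By Young's inequality, $\|g_1g_2\|_{(q)}\leq\|g_1\|_{(q)}\|g_2\|_{(1)}$. Fix a smooth even function $\kappa$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and define $k_R$ by $\widehat{k_R}(t)=\kappa(t/R)$. We abbreviate $\Delta=\Delta_{n,q}$.

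\subsection{Two preliminary lemmas}

The first lemma is a local form of the Carlson--Beurling inequality.

\begin{lemma}\label{carl}
Let $g$ be Lipschitz on $\R$ and supported in two intervals of length at most $\lambda$. Then
\[
\|g\|_{(q)}\leq C\lambda^{1-1/q}\,\|g\|_\infty^{1/2}\big(\|g\|_\infty+\lambda\|g'\|_\infty\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $g=\widehat f$. Fourier inversion gives $\|f\|_\infty\leq\lambda\|g\|_\infty$. For $r>0$, Cauchy--Schwarz and Plancherel give
\[
\|f\|_1^2\leq\frac\pi r\int(r^2+x^2)|f(x)|^2dx=\frac12\big(r\|g\|_2^2+r^{-1}\|g'\|_2^2\big).
\]
Optimizing in $r$, we get $\|f\|_1^2\leq\|g\|_2\|g'\|_2\leq2\lambda\|g\|_\infty\|g'\|_\infty$. H\"older's inequality concludes.
\end{proof}

The second lemma is a standard Abelian estimate. What matters for us is that it also covers the derivative.

\begin{lemma}\label{abel}
Near $0$, let $\Psi=-\log\varphi$. As $u\to0$,
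\begin{equation}\label{ab}
\Psi(u)\sim\psi(u)L(1/|u|),\qquad\Psi'(u)\sim\psi'(u)L(1/|u|).
\end{equation}
Moreover, there is $\delta>0$ such that, on $(0,2\delta]$, we have $|\varphi-1|\leq\frac12$, the function $\re\Psi(u)/u$ is positive and increasing, and
\begin{equation}\label{mom}
\E\big[(uX)^2\wedge|uX|\big]\leq C\re\Psi(u).
\end{equation}
\end{lemma}

\begin{proof}
By conjugation we may take $u>0$. Let $\nu_u$ be the law of $uX$ divided by $u^\alpha L(1/u)$. By (\ref{da}), $\nu_u$ converges vaguely on $\R\setminus\{0\}$ to the L\'evy measure $\nu$ of $Z$, which satisfies $\int(e^{itx}-1-itx)d\nu=-\psi(t)$. By Karamata's theorem \cite[Section 1.5]{BGT},
\[
\limsup_{u\to0}\Big(\int_{|x|\leq\eta}x^2d\nu_u+\int_{|x|>1/\eta}|x|\,d\nu_u\Big)\leq C(\eta^{2-\alpha}+\eta^{\alpha-1}),\qquad 0<\eta<1 .
\]
Hence $\int f\,d\nu_u\to\int f\,d\nu$ for every continuous $f$ with $|f(x)|\leq C(x^2\wedge|x|)$. Take $f(x)=e^{ix}-1-ix$ and $f(x)=ix(e^{ix}-1)$. Since $\E[X]=0$, we obtain
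\[
\varphi(u)-1\sim-\psi(1)u^\alpha L(1/u),\qquad u\varphi'(u)\sim-\psi'(1)u^\alpha L(1/u),
\]
and (\ref{ab}) follows. As $\re\psi(1)=1$, we get $\re\Psi(u)\sim u^\alpha L(1/u)$ and $u\re\Psi'(u)/\re\Psi(u)\to\alpha>1$. This gives the monotonicity. The choice $f(x)=x^2\wedge|x|$ gives (\ref{mom}).
\end{proof}

We fix this $\delta$ from now on.

\subsection{The critical frequency}

Set
\[
a(t)=\varphi(t/b_n),\qquad w(t)=n\big(a(t)e^{\psi(t)/n}-1\big).
\]
Then $w$ is $C^1$, $w(-t)=\overline{w(t)}$, and
\begin{equation}\label{FT}
\widehat{D_n}(t)=\frac it\,e^{-\psi(t)}w(t),\qquad \E[e^{itS_n}]=a(t)^n=e^{-\psi(t)}\Big(1+\frac{w(t)}n\Big)^n .
\end{equation}
Fix $\rho\in(0,\frac12]$, which will be sent to $0$ at the end. The constants $c,C$ will not depend on $\rho$. Define
\[
T=T_n=\delta b_n\wedge\inf\{t>0:\ |w(t)|=\rho\}.
\]
On $[0,T]$, the function $\ell(t)=\psi(t)-n\Psi(t/b_n)$ equals $n\log(1+w(t)/n)$. Therefore
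\begin{equation}\label{ell}
|\ell(t)|\leq2\rho\leq1,\qquad\big|\,t^\alpha-n\re\Psi(t/b_n)\big|\leq1\qquad(0\leq t\leq T).
\end{equation}
Call $X$ \emph{exceptional} if $\Psi=\lambda\psi$ near $0$ for some $\lambda>0$.

\begin{lemma}\label{slow}
We have $T\to\infty$ and
\[
\eta_n:=\sup_{|t|\leq T}\frac{|w'(t)|}{(1+|t|)^{\alpha-1}}\to0 .
\]
If $X$ is not exceptional, then $T/b_n\to0$.
\end{lemma}

\begin{proof}
By (\ref{ab}) and the uniform convergence theorem for regularly varying functions \cite[Theorem 1.5.2]{BGT}, $na'\to-\psi'$ locally uniformly. Hence $w'=e^{\psi/n}(na'+a\psi')$ tends to $0$ locally uniformly. Since $w(0)=0$, so does $w$, and thus $T\to\infty$.

Let $\chi(u)=u\Psi'(u)/\Psi(u)-\alpha$ and $\chi(0)=0$. By (\ref{ab}), $\chi$ is continuous on $[0,\delta]$. Consider a subsequence along which $T/b_n\to u_*$. If $u_*>0$, then for each $u\in(0,u_*)$, (\ref{ell}) gives $|b_n^\alpha\psi(u)-n\Psi(u)|\leq1$ for large $n$ in the subsequence. So $\Psi(u)/\psi(u)=\lim b_n^\alpha/n$ does not depend on $u$. In this case $X$ is exceptional and $\chi=0$ on $[0,u_*]$. This proves the last assertion. By continuity of $\chi$, it also shows that in all cases
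\[
\chi_n:=\sup_{0\leq u\leq T/b_n}|\chi(u)|\to0 .
\]
Finally, on $[0,T]$ we have $w'=(1+w/n)\ell'$ and
\[
t\ell'(t)=\alpha\ell(t)-\chi(t/b_n)\big(\psi(t)-\ell(t)\big).
\]
Thus $|w'(t)|\leq C(M^{-\alpha}+\chi_n)t^{\alpha-1}$ for $1\leq M\leq t\leq T$. Since $w'\to0$ uniformly on $[0,M]$, we get $\limsup\eta_n\leq CM^{-\alpha}$ for every $M$.
\end{proof}

We now cut the frequency axis into pieces on which $|e^{-\psi}|$ changes by a bounded factor. For integers $j\geq0$, let
\[
\theta_j(t)=\big(1-\big||t|^\alpha-j\big|\big)_+,\qquad I_j=\big\{t:\ \big||t|^\alpha-j\big|\leq1\big\},
\]
\[
\lambda_j=(1+j)^{\frac1\alpha-1},\qquad e_j=\lambda_j^{1-1/q}(1+j)^{-1/\alpha}e^{-j}.
\]
Then $\sum_j\theta_j=1$ and $e_{j+1}\leq e_j/e$. The set $I_j\cap[0,\infty)$ is an interval of length comparable to $\lambda_j$. On $I_j$ we have
\begin{equation}\label{loc}
|e^{-\psi}|\asymp e^{-j},\qquad(1+|t|)^{\alpha-1}\asymp1/\lambda_j,\qquad|\theta_j'|+|\psi'|\leq C/\lambda_j .
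\end{equation}
Lemma \ref{carl} therefore gives, for $f$ of class $C^1$ and $j\geq2$,
\begin{equation}\label{piece}
\|\theta_jf/t\|_{(q)}\leq C\,e_j\,e^{j}\sup_{I_j}\big(|f|+\lambda_j|f'|\big).
\end{equation}

Let $N=\lfloor T^\alpha\rfloor$. For $j<N$ we have $I_j\subset[-T,T]$. Hence $m_j:=\sup_{I_j}|w|\leq\rho$, and $\lambda_j|w'|\leq C\eta_n$ on $I_j$. The next lemma controls $w$ in terms of $\Delta$.

\begin{lemma}\label{dual}
For $0\leq j<N$ and $\vartheta\in(0,1]$,
\begin{equation}\label{mj}
m_j\leq C\Big(\frac{\Delta}{\vartheta e_j}+\vartheta\eta_n\Big).
\end{equation}
Moreover, $e_N=o(\Delta)$ along those $n$ for which $T<\delta b_n$.
\end{lemma}

\begin{proof}
Let $t_0\in I_j\cap[0,\infty)$. Choose a subinterval of $I_j\cap[0,\infty)$ that contains $t_0$ and has relative length $\vartheta$. Let $\zeta$ be the tent function of integral one on this subinterval. Then $|w(t_0)-\int w\zeta|\leq C\vartheta\eta_n$.

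Put $f(t)=-ite^{\psi(t)}\zeta(t)$ and $1/q'=1-1/q$. By (\ref{FT}), $\int w\zeta=\int\widehat{D_n}f=\int D_n\widehat f$. H\"older's inequality, Lemma \ref{carl} and (\ref{loc}) give
\[
\Big|\int w\zeta\Big|\leq2\pi\Delta\|f\|_{(q')}\leq C\Delta\,(\vartheta\lambda_j)^{1-1/q'}\,\frac{(1+j)^{1/\alpha}e^j}{\vartheta\lambda_j}\leq\frac{C\Delta}{\vartheta e_j}.
\]
This proves (\ref{mj}).

If $T<\delta b_n$, then $|w(T)|=\rho$. Fix an integer $M\geq1$. Integrating $w'$ from $(N-M)^{1/\alpha}$ to $T$ gives $m_{N-M}\geq\rho-C(M+1)\eta_n$. By (\ref{mj}) with $\vartheta=1$,
\[
\rho-o(1)\leq C\Delta/e_{N-M}\leq Ce^{-M}\Delta/e_N .
\]
So $\limsup e_N/\Delta\leq Ce^{-M}/\rho$, and $M$ is arbitrary.
\end{proof}

\subsection{The smoothed expansion}

\begin{prop}\label{key}
There is $c>0$ such that
\[
\|F_n*k_{\delta b_n}-G-D_n\|_q=o(\Delta)+O(e^{-cn}).
\]
If $X$ is not exceptional, then $\Delta\geq e^{-o(n)}$.
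\end{prop}

\begin{proof}
The function to be estimated has Fourier transform $iE(t)/t$, where
\[
E(t)=\kappa\Big(\frac t{\delta b_n}\Big)a(t)^n-e^{-\psi(t)}-e^{-\psi(t)}w(t).
\]
Since $E(t)/t$ is integrable, its $L^q$ norm is at most $\sum_jP_j$, where $P_j=\|\theta_jE/t\|_{(q)}$. We take $n$ so large that $\eta_n\leq\rho$ and $N\geq4$.

\smallskip
\noindent 1. {\it The terms $j<N$.} If $\Delta=0$, then $w=0$ and these terms vanish, so assume $\Delta>0$. On $[-T,T]$, (\ref{FT}) gives
\[
E=e^{-\psi}\,w\,g(w),\qquad g(z)=\sum_{l=2}^n\binom nl n^{-l}z^{l-1}.
\]
The coefficients of $g$ are at most $1/l!$, so $|g(z)|\leq|z|$ and $|g'(z)|\leq1$ for $|z|\leq1$.

We have two bounds on $P_j$. First, $i\theta_jE/t=\widehat{D_n}\cdot\theta_jg(w)$, so Young's inequality and Lemma \ref{carl} give
\begin{equation}\label{P1}
P_j\leq\Delta\,\|\theta_jg(w)\|_{(1)}\leq C\Delta\,(\rho\,m_j)^{1/2}.
\end{equation}
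Second, $|wg(w)|+\lambda_j|(wg(w))'|\leq C\rho^2$ on $I_j$, so (\ref{piece}) gives
\begin{equation}\label{P2}
P_j\leq C\rho^2e_j\qquad(j\geq2).
\end{equation}

By (\ref{P1}), $P_0+P_1\leq C\rho\Delta$. If $\rho e_j\geq\Delta$, apply (\ref{mj}) with $\vartheta=(\Delta/(\rho e_j))^{1/2}$. This gives $m_j\leq C\rho\vartheta$, and then (\ref{P1}) gives
\[
P_j\leq C\rho\Delta\Big(\frac{\Delta}{\rho e_j}\Big)^{1/4}.
\]
As $e_{j+1}\leq e_j/e$, these terms add up to at most $C\rho\Delta$. For the remaining $j\geq2$ we have $e_j<\Delta/\rho$, and (\ref{P2}) shows that their sum is also at most $C\rho\Delta$. Thus
\begin{equation}\label{low}
\sum_{j<N}P_j\leq C\rho\Delta .
\end{equation}

\smallskip
\noindent 2. {\it The terms $j=N+k$, $k\geq0$.} Here we bound the three terms of $E$ separately.

Let $\mu(u)=\E[|X|(u|X|\wedge1)]$ for $u>0$. Then $|\varphi'(u)|\leq2\mu(|u|)$, the function $\mu$ is nondecreasing, and $\mu(u)/u$ is nonincreasing. By (\ref{mom}) and (\ref{ell}),
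\[
n|a'(t)|\leq\frac{2n}{b_n}\,\mu\Big(\frac T{b_n}\Big)\Big(1\vee\frac{|t|}T\Big)\leq\frac{Cn}{T}\re\Psi\Big(\frac T{b_n}\Big)\Big(1\vee\frac{|t|}T\Big)\leq CT^{\alpha-1}\Big(1\vee\frac{|t|}T\Big).
\]
Consequently,
\begin{equation}\label{ap}
\lambda_j\,n|a'|\leq C(1+k)\quad\mbox{on $I_j$.}
\end{equation}

Write $e^{-\psi}w=v\,e^{-(1-1/n)\psi}$, where $v=n(a-e^{-\psi/n})$. We have $|v(\pm T)|\leq1$ and $|v'|\leq n|a'|+|\psi'|$. So (\ref{loc}) and (\ref{ap}) give $|v|+\lambda_j|v'|\leq C(1+k)^2$ on $I_j$. Since $N\leq Cn$ by (\ref{ell}), we also have $|e^{-(1-1/n)\psi}|\leq Ce^{-N}e^{-k/2}$ on $I_j$.

It remains to bound $a^n$. For $T\leq|t|\leq2\delta b_n$, the monotonicity in Lemma \ref{abel} and (\ref{ell}) give
\[
n\re\Psi(t/b_n)\geq\frac{|t|}T\,(T^\alpha-1)\geq T^\alpha-1+\frac12T^{\alpha-1}(|t|-T).
\]
Treating the cases $|t|\leq2T$ and $|t|>2T$ separately, one sees that
\[
T^{\alpha-1}(|t|-T)\geq c(|t|^\alpha-T^\alpha)^{1/\alpha}-C .
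\]
Together with (\ref{ell}) for $|t|\leq T$, this shows that
\[
|a|^n\leq Ce^{-N}\exp(-ck^{1/\alpha})\quad\mbox{on $I_j\cap[-2\delta b_n,2\delta b_n]$.}
\]
The same bound holds for $|a|^{n-1}$, because $|a|\geq\frac12$ there.

Collecting these estimates, we obtain
\[
\sup_{I_j}\big(|E|+\lambda_j|E'|\big)\leq Ce^{-N}(1+k)^2\exp(-ck^{1/\alpha}).
\]
Since $e_je^j\leq e_Ne^N$, (\ref{piece}) yields
\begin{equation}\label{high}
\sum_{j\geq N}P_j\leq Ce_N .
\end{equation}

\smallskip
\noindent 3. {\it Conclusion.} If $T<\delta b_n$, then $e_N=o(\Delta)$ by Lemma \ref{dual}. If $T=\delta b_n$, then $T^\alpha\geq n\re\Psi(\delta)-1$ by (\ref{ell}), so $e_N\leq Ce^{-cn}$ with $c=\re\Psi(\delta)$. By (\ref{low}) and (\ref{high}),
\[
\|F_n*k_{\delta b_n}-G-D_n\|_q\leq(C\rho+o(1))\Delta+Ce^{-cn}.
\]
The left-hand side and the constants $c,C$ do not depend on $\rho$, so the first assertion follows.

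If $X$ is not exceptional, then $T=o(b_n)$ by Lemma \ref{slow}, and hence $N=o(n)$ by (\ref{ell}). Lemma \ref{dual} then gives $\Delta\geq e_N\geq e^{-N}/(1+N)=e^{-o(n)}$ for large $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

It remains to estimate $F_n-F_n*k_{\delta b_n}$. This step follows classical lines \cite{Ess}. We use Esseen's concentration inequality \cite[Chapter III]{Pet}:
\[
\sup_x\PP(x\leq S_n\leq x+1/R)\leq\frac CR\,\Omega(R),\qquad\Omega(R)=\int_{-R}^R|a(t)|^ndt .
\]
It shows that $\|F_n-F_n(\cdot-y/R)\|_q\leq C(1+|y|)(1+\Omega(R))/R$ for $q=\infty$. The same bound is trivial for $q=1$, so it holds for all $q$. Integrating against $|k_1(y)|dy$, we obtain
\begin{equation}\label{smo}
\|F_n-F_n*k_R\|_q\leq C(1+\Omega(R))/R .
\end{equation}
For $1\leq|t|\leq\delta b_n$, Lemma \ref{abel} gives $n\re\Psi(t/b_n)\geq|t|\,n\re\Psi(1/b_n)\geq|t|/2$. Hence $\Omega(\delta b_n)\leq C$.

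\smallskip
\noindent 1. {\it Non-lattice laws.} Let $R\geq\delta b_n$ and $\tau=\sup\{|\varphi(u)|:\delta\leq|u|\leq2R/b_n\}$. Then $\Omega(R)\leq C+2R\tau^n$. The Fourier transform of $F_n*(k_R-k_{\delta b_n})$ is supported in $\delta b_n\leq|t|\leq2R$. There, both it and its derivative are bounded by $Cn\tau^{n-1}$. By Lemma \ref{carl} and (\ref{smo}),
\[
\|F_n-F_n*k_{\delta b_n}\|_q\leq C/R+CnR^2\tau^{n-1}.
\]
Take $R=Mb_n$. Then $\tau<1$ does not depend on $n$, and the left-hand side is at most $(C/M+o(1))/b_n$. As $M$ is arbitrary, it is $o(1/b_n)$. With Proposition \ref{key}, this proves (\ref{main}).

Under Cram\'er's condition, $\tau\leq\tau_0:=\sup_{|u|\geq\delta}|\varphi(u)|<1$. The choice $R=\tau_0^{-n/4}$ gives an exponentially small bound. Both parts of ii) now follow from Proposition \ref{key}.

\smallskip
\noindent 2. {\it Lattice laws.} Let $y$ run over $x_n+h_n\mathbb Z$, and put $B(x)={\bf 1}_{[0,\infty)}(x)-\int_{-\infty}^xk_{\delta b_n}$. Then
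\[
(F_n-F_n*k_{\delta b_n})(x)=\sum_y\PP(S_n=y)\,B(x-y).
\]
The function $B$ is odd on $\R\setminus\{0\}$, and $|B(x)|\leq C(1+|x|/h_n)^{-3}$.

Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL} states that $\sup_y|\PP(S_n=y)/h_n-p(y)|\to0$. By Scheff\'e's argument, $\sum_y|\PP(S_n=y)-h_np(y)|\to0$ as well. So replacing $\PP(S_n=y)$ by $h_np(y)$ costs $o(h_n)$, both in $L^\infty$ and in $L^1$. Replacing next $p(y)$ by $p(x)$ costs $O(h_n^2)$ in both norms, because
\[
|p(y+z)-p(y)|\leq|z|\,\|p'\|_\infty,\qquad\sum_y|p(y+z)-p(y)|\leq(1+|z|/h_n)\|p'\|_1 .
\]
We are left with $h_np(x)\sum_yB(x-y)$. The sum is $h_n$-periodic, has mean zero, and jumps by $1$ at each lattice point. Elsewhere its derivative is $-\sum_yk_{\delta b_n}(x-y)$. This equals $-1/h_n$ by Poisson summation: indeed $2\delta<2\pi/h$, because $|\varphi|<1$ on $(0,2\delta]$. The sum is therefore $\frac12-\{(x-x_n)/h_n\}$, and
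\[
\|F_n-F_n*k_{\delta b_n}-J_n\|_q=o(1/b_n).
\]
This proves (\ref{main}). Since $\|J_n\|_q\leq C/b_n$, (\ref{main2}) follows in all cases.

Finally, in the lattice case $F_n$ is constant between consecutive lattice points, while $G'\geq c$ on $[-1,1]$. Hence $d_{n,q}\geq c/b_n$. With (\ref{main2}), this gives $d_{n,q}\asymp\Delta+1/b_n$. The right-hand side of (\ref{main}) is then $o(d_{n,q})$, which proves i). \qed

\section{Proof of Theorem \ref{thm2} and Theorem \ref{thm3}}

\subsection{Proof of Corollary \ref{cor} and Theorem \ref{thm2}}

Write $\tilde p=p_{1-1/n}$. Both $X$ and $Z$ are centered, so $\int H_n=0$, and (\ref{Hn}) becomes
\begin{equation}\label{rep}
D_n(x)=\int_\R H_n(y)\big(\tilde p(x-y)-\tilde p(x)\big)dy,\qquad\mbox{where }\|\tilde p(\cdot-y)-\tilde p\|_q\leq C(|y|\wedge1).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor}]
By (\ref{rep}) and dominated convergence, $D_n/r_n\to\T f$ in $L^q$. The Fourier transform of $\T f$ is $e^{-\psi(t)}\int f(y)(e^{ity}-1)dy$. If it vanished identically, then for each $u$ the integrable function $f(y)(e^{iuy}-1)$ would have zero Fourier transform, forcing $f=0$. So $\T f\neq0$, and (\ref{main2}) concludes.
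\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $\alpha>1$, we have $1/b_n=o(n^{1-2/\alpha})$. By (\ref{main2}), it is enough to prove the three statements for $\Delta_{n,q}$.

i) By (\ref{rep}) and (\ref{Keps}),
\[
\Delta_{n,q}\leq C\|H_n\|_*=Cn^{1-\frac1\alpha}\int_\R|K(x)|\big(|x|n^{-\frac1\alpha}\wedge1\big)dx\leq CR_n .
\]

ii) Integrating (\ref{rep}) against $\sign(x)$ gives
\[
\Delta_{n,1}\geq n^{1-\frac1\alpha}\Big|\int_\R K(x)\,f_n(xn^{-\frac1\alpha})\,dx\Big|,\qquad f_n(y)=2\int_{-y}^0\tilde p(z)dz .
\]
The function $f_n$ has the sign of $y$, and $|f_n(y)|\asymp|y|\wedge1$ uniformly in $n$. For large $|x|$, the product of $f_n(xn^{-1/\alpha})$ with the main term of (\ref{Keps}) has constant sign. Bounded values of $x$ and the remainder in (\ref{Keps}) contribute $O(n^{1-2/\alpha})$. Therefore $\Delta_{n,1}\geq cR_n-Cn^{1-2/\alpha}$. Since $I=\infty$, the last term is $o(R_n)$.

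iii) By (\ref{Keps}), $\int|xK(x)|dx<\infty$. By (\ref{rep}),
\[
n^{\frac2\alpha-1}D_n=\int_\R K(y)\,n^{\frac1\alpha}\big(\tilde p(\cdot-yn^{-\frac1\alpha})-\tilde p\big)dy .
\]
By dominated convergence, this tends to $-p'\int yK(y)dy$ in $L^q$.
\end{proof}

\begin{rem}\label{lind}
{\rm For $q=1$, the classical telescoping argument of Lindeberg (compare \cite{CX}) gives a version of i) that is valid for every $n$. Replacing the summands one at a time yields
\[
d_{n,1}\leq n^{-1/\alpha}\Big(\|K\|_1+\sum_{j=1}^{n-1}\|K*p_j\|_1\Big).
\]
Since $\int K=0$, we have $\|K*p_j\|_1\leq\int|K(x)|\min(2,\|p'\|_1|x|j^{-1/\alpha})dx$. Summing over $j$,
\[
d_{n,1}\leq n^{-\frac1\alpha}\|K\|_1+\int_\R|K(x)|\min\Big(2n^{1-\frac1\alpha},\frac{\alpha\|p'\|_1}{\alpha-1}\,|x|\,n^{1-\frac2\alpha}\Big)dx .
\]}
\end{rem}

\subsection{Proof of Theorem \ref{thm3}}

By Theorem \ref{thm1}, we may replace $d_{n,q}$ by $\Delta_{n,q}$ in each assertion. By scaling, $\Delta_{n,q}=n^{1-1/(\alpha q)}\|K*p_{n-1}\|_q$, and $\|K*p_t\|_q$ is nonincreasing in $t$. So $\Delta_{n,q}=O(n^{-\theta})$ if and only if $\|K*p_{r^\alpha}\|_q=O(r^{-s})$, and likewise with $\asymp$.

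It remains to change the kernel, which is a standard Littlewood--Paley argument. Let $V_r$ be either $p_{r^\alpha}$ or $U_r^{*k}$. Then $\widehat{V_r}(t)=W(rt)$, where $W(t)$ is $e^{-\psi(t)}$ or $(2\sin(t/2))^kt^{-k}$. Put $\mathcal A(R)=\|K*k_R\|_q$. We claim that
\begin{equation}\label{LP}
c\,\mathcal A(1/r)\leq\|K*V_r\|_q\leq C\sum_{j\geq0}2^{-jk}\mathcal A(2^{j+1}/r).
\end{equation}
The first inequality holds because $W$ is $C^1$ and does not vanish on $[-2,2]$, so that $\|\kappa/W\|_{(1)}<\infty$.

For the second, let $\kappa_0=\kappa$ and $\kappa_j(t)=\kappa(2^{-j}t)-\kappa(2^{1-j}t)$ for $j\geq1$. Lemma \ref{carl} gives $\|\kappa_jW\|_{(1)}\leq C2^{-jk}$. (For the second kernel and $j\geq1$, apply it to $\kappa_jt^{-k}$, and note that $(2\sin(t/2))^k$ is the Fourier transform of a finite measure.) Moreover, $\sum_j\kappa_j=1$ and $\kappa_j(t)=\kappa_j(t)\kappa(2^{-j-1}t)$. Young's inequality now gives (\ref{LP}).

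Since $k>s$ and $\mathcal A$ is bounded, (\ref{LP}) shows that $\|K*V_r\|_q=O(r^{-s})$ if and only if $\mathcal A(R)\leq CR^s$ for all $R>0$. This last condition does not depend on the kernel, so the first equivalence follows.

Now assume that this condition holds. Since $\mathcal A(R')\leq C\mathcal A(R)$ whenever $R\geq2R'$, (\ref{LP}) gives, for every integer $M\geq0$,
\[
\|K*V_r\|_q\leq C\mathcal A(2^{M+2}/r)+C2^{-M(k-s)}r^{-s}.
\]
If $\|K*V_r\|_q\geq cr^{-s}$ for one kernel and all large $r$, then taking $M$ large gives $\mathcal A(R)\geq cR^s$ for small $R$. The first inequality in (\ref{LP}) transfers this lower bound to the other kernel. \qed

\section{An oscillating example: proof of (\ref{osc})}

We apply Theorem \ref{thm3} with $q=1$ and $\theta=\gamma/(1-\gamma)$. Since $\alpha+2\gamma<2$, we have $\theta<\frac2\alpha-1<\frac1\alpha$ and $s=\frac{\alpha+\gamma-1}{1-\gamma}<1$. So we may take $k=1$. Put $R=r^{1/(1-\gamma)}$, so that $r^{1-s}=R^{2-\alpha-2\gamma}$. For an integrable function $f$, let
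\[
\omega(f,r)=r\|f*U_r\|_1=\int_\R\Big|\int_x^{x+r}f(y)dy\Big|dx .
\]
We must show that $\omega(K,r)\asymp R^{2-\alpha-2\gamma}$. Rescaling $K$ only changes the constants, so we work with
\[
K(x/\sigma)=K_0(x)-BK_1(x),\qquad K_1(x)=\sign(x)\,|x|^{-\alpha-\gamma}\sin(|x|^\gamma)\,{\bf 1}_{[1,\infty)}(|x|).
\]
Here $K_0$ is odd almost everywhere, bounded, and $O(|x|^{-2\alpha})$. Its primitive $\int_{-\infty}^xK_0$ is therefore integrable, and $\omega(K_0,r)=O(1)$. It remains to estimate $\omega(K_1,r)$.

For the upper bound, let $\Phi(x)=\int_{-\infty}^xK_1$. This function is even, and an integration by parts gives $|\Phi(x)|\leq C(1+|x|)^{1-\alpha-2\gamma}$. We split the integral at $|x|=2R$. Using $r=R^{1-\gamma}\leq R$, we get
\[
\omega(K_1,r)\leq2\int_{|x|\leq3R}|\Phi(x)|dx+r\int_{|y|\geq R}|K_1(y)|dy\leq CR^{2-\alpha-2\gamma}.
\]

For the lower bound, let $x\in[R,2R]$ and $y\in[x,x+r]$. Then $0\leq y^\gamma-x^\gamma\leq\gamma rR^{\gamma-1}<\frac12$. If moreover $x^\gamma\in[\frac\pi4,\frac\pi2]+2\pi\mathbb Z$, then $\sin(y^\gamma)\geq\frac12$ for all such $y$. For large $R$, the set of these $x$ has measure at least $cR$. Hence
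\[
\omega(K_1,r)\geq cR\cdot r\cdot R^{-\alpha-\gamma}=cR^{2-\alpha-2\gamma}.
\]
This proves (\ref{osc}). \qed

\end{document}
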